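# Optimal rates in the quenched almost sure invariance principle for random Young towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su proved a quenched almost sure invariance principle for random Young towers with error $O(n^{1/4+\epsilon_0})$, assuming annealed return time tails that are stretched exponential or $O(n^{-D})$ with $D>6$. In the same setting we obtain the error $o(n^{1/p})$ whenever the return time has an annealed moment of order $p>2$. For tails $e^{-an^b}$ we obtain the error $O((\log n)^{1+1/b})$. Both rates are optimal in this setting. A second moment suffices for the quenched central limit theorem.

## 1. Setting and results

### 1.1 Random towers

Let $(\Omega,\mathbb P,\theta)$ be an invertible ergodic probability preserving system, and let $(\Lambda,m)$ be a standard probability space. The following data depend measurably on $\omega$:

- a countable partition $\mathcal P_\omega$ of $\Lambda$ (mod 0) into *atoms* of positive measure;
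- a return time $R_\omega:\Lambda\to\{1,2,\dots\}$, constant on atoms;
- a map $G_\omega$ sending each atom bijectively onto $\Lambda$, nonsingularly in both directions, with Jacobian $J_\omega$.

The tower is $\Delta_\omega=\{(x,l):0\le l<R_{\theta^{-l}\omega}(x)\}$, with reference measure $m$ on each level. The map $F_\omega:\Delta_\omega\to\Delta_{\theta\omega}$ sends $(x,l)$ to $(x,l+1)$ if $l+1<R_{\theta^{-l}\omega}(x)$, and to $(G_{\theta^{-l}\omega}x,0)$ otherwise. Put $F^n_\omega=F_{\theta^{n-1}\omega}\circ\dots\circ F_\omega$ and $F(\omega,z)=(\theta\omega,F_\omega z)$.

The *itinerary* of $(x,l)$ consists of $l$ and the list of atoms containing $x$ and its successive returns to level $0$. The separation time $s(z,z')$ is $0$ if the levels differ. Otherwise it is the number of initial atoms that the two lists share. We assume, for a.e. $\omega$:

- **(T1)** Itineraries separate points and generate the σ-algebra of $\Delta_\omega$.
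- **(T2)** For $x,y$ in one atom, $|J_\omega(x)/J_\omega(y)-1|\le C_F\beta^{s(G_\omega x,G_\omega y)}$, with fixed $C_F>0$ and $\beta\in(0,1)$.
- **(T3)** $m(R_\omega=t_i)\ge\varepsilon_0>0$ for finitely many fixed integers $t_i$ with greatest common divisor $1$.

We also assume one of the following two conditions. Each specifies a positive integer random variable $R$.

- **(I)** The base is a Bernoulli shift, and $\{R_\omega=n\}$ depends only on $\omega_0,\dots,\omega_{n-1}$. Here $R$ has the annealed law $P(R>n)=\int m(R_\omega>n)\,d\mathbb P$.
- **(U)** The base is arbitrary, and $m(R_\omega>n)\le P(R>n)$ for all $n$ and a.e. $\omega$.

Case (I) is the setting of [Su, Definition 2.1].

A bounded measurable real function $\phi(\omega,z)=\phi_\omega(z)$ is *admissible* if
$$|\phi_\omega(z)-\phi_\omega(z')|\le K_\omega\beta^{s(z,z')},\qquad K\in L^q(\mathbb P)\ \text{ for some }q>0.$$
We take $\phi$ centred, meaning $\int\phi_\omega\,d\mu_\omega=0$ for the equivariant measures $\mu_\omega$ of Theorem 1. Put
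$$S_n=\sum_{k<n}\phi_{\theta^k\omega}\circ F^k_\omega,\qquad \sigma_n^2(\omega)=\int S_n^2\,d\mu_\omega .$$
The *quenched almost sure invariance principle (ASIP) with rate $o(a_n)$* means that, for a.e. $\omega$, some extension of $(\Delta_\omega,\mu_\omega)$ carries a Brownian motion $B$ with
$$S_n-B(\sigma_n^2(\omega))=o(a_n)\quad\text{a.s.}$$
Rate $O(a_n)$ is defined in the same way.

### 1.2 Previous results

Su [Su, Theorem 2.6] proved the quenched ASIP in case (I), for $q>1$ and positive asymptotic variance. This answered a question of Baladi, Benedicks and Maume-Deschamps [BBM]. For stretched exponential tails his rate is $O(n^{1/4+\epsilon})$. For tails $O(n^{-D})$ he needs $D>2+4q/(q-1)$, so at least $D>6$, and his exponent lies strictly between $1/4$ and $1/2$.

To my knowledge, no quenched ASIP for random towers has an exponent below $1/4$. The same barrier appears for uniformly mixing random systems [DH]. The recent papers [LSVW] and [FW] give rates in the *weak* invariance principle.

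Better rates are known in two neighbouring settings.

- For a single deterministic map, Cuny, Dedecker, Korepanov and Merlevède proved the rates $o(n^{1/p})$ [CDKM1] and $O((\log n)^{1+1/b})$ [CDKM2], building on [BLW] and [Ko]. Their proofs use stationarity.
- For nonstationary time series, [BKW] gives optimal polynomial rates in probability. It assumes dependence bounds that are uniform in time, which an annealed tail bound does not provide.

### 1.3 New results

Call $\Phi:(0,\infty)\to(0,\infty)$ a *moment function* if, for some $2<p_0\le p_1$, the ratio $\Phi(x)/x^{p_0}$ is nondecreasing and $\Phi(x)/x^{p_1}$ is nonincreasing.

**Theorem 1.** Assume (T1)–(T3), either (I) or (U), and $ER^2<\infty$. There is a unique measurable family of absolutely continuous probabilities $\mu_\omega$ with $(F_\omega)_*\mu_\omega=\mu_{\theta\omega}$. For every centred admissible $\phi$ the following hold.

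**(a)** There is $\sigma^2\ge0$ such that, for a.e. $\omega$, $\sigma_n^2(\omega)/n\to\sigma^2$ and $S_n/\sqrt n\to N(0,\sigma^2)$ in law under $\mu_\omega$.

**(b)** If $E\Phi(R)<\infty$ for a moment function $\Phi$, the quenched ASIP holds with rate $o(\Phi^{-1}(n))$. In particular, $ER^p<\infty$ with $p>2$ gives the rate $o(n^{1/p})$.

**(c)** If $Ee^{aR^b}<\infty$ for some $a>0$ and $b\in(0,1]$, the quenched ASIP holds with rate $O((\log n)^{1+1/b})$.

**(d)** If $\sigma^2=0$ and $ER^p<\infty$ with $p\ge2$, then $\phi=g\circ F-g$ with $g\in L^{p-1}(\mu)$, where $d\mu=d\mu_\omega\,d\mathbb P$.

**Theorem 2 (optimality).**

**(a)** Let $\Phi$ be a moment function. Take any law with $P(R=1)>0$, $ER^2<\infty$ and $E\Phi(R)=\infty$. There are a tower of type (I) with this return time law and a centred admissible $\phi$, with bounded $K$ and $\sigma^2>0$, such that for a.e. $\omega$ and every coupling with a Brownian motion,
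$$\limsup_n\frac{|S_n-B(\sigma_n^2(\omega))|}{\Phi^{-1}(n)}=\infty\quad\text{a.s.}$$

**(b)** Let $b\in(0,1]$. There are a tower of type (I) with $P(R=n)=ce^{-n^b}$ and a centred admissible $\phi$, with bounded $K$ and $\sigma^2>0$, such that for a.e. $\omega$ and every coupling,
$$\limsup_n\frac{|S_n-B(\sigma_n^2(\omega))|}{(\log n)^{1+1/b}}>0\quad\text{a.s.}$$

Suppose $P(R>n)=O(n^{-D}(\log n)^\gamma)$ with $D>2$. Taking $\Phi(x)=x^D(\log x)^{-1-\gamma-\epsilon}$ for large $x$ gives the rate $o(n^{1/D}(\log n)^{(1+\gamma)/D+\epsilon})$. By Theorem 2(a), $\epsilon$ cannot be removed.

| Annealed tail | [Su] | Theorem 1 |
|---|---|---|
| $n^{-D}$, $2<D\le 2+\frac{4q}{q-1}$ | not covered | $o(n^{1/D}(\log n)^{1/D+\epsilon})$ |
| $n^{-D}$, larger $D$ | exponent in $(1/4,1/2)$ | $o(n^{1/D}(\log n)^{1/D+\epsilon})$ |
| $e^{-an^b}$ | $O(n^{1/4+\epsilon})$ | $O((\log n)^{1+1/b})$ |

For deterministic maps with exponential tails, [CDKM2] expects that $(\log n)^2$ can be lowered to $\log n$. Theorem 2(b) shows that this is impossible in Su's setting. The example uses the dependence of $\phi$ on $\omega$. I do not claim that Theorem 1(c) is optimal for observables independent of $\omega$.

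For stretched exponential tails, Theorem 1(d) gives all moments of $g$. Boundedness of $g$, asserted in the arXiv version of [Su], can fail: take $g(x,l)=\min(l,R(x)-l)$ on a nonrandom tower.

**Applications.** Hölder observables of the induced random Markov maps in [Su, §6] lift to admissible observables. This is shown in the proof of [Su, Theorem 6.2], without using the value of $D$. So Theorem 1(a)–(c) applies to all the examples in [Su, §7], and those with stretched exponential tails now have polylogarithmic rates.

For Liverani–Saussol–Vaienti maps with i.i.d. parameters uniform on $[\alpha_0,\alpha_1]\subset(0,1)$, [BBR, §5] gives $D=\gamma=1/\alpha_0$. We obtain the rate $o(n^{\alpha_0}(\log n)^{1+\alpha_0+\epsilon})$ for every $\alpha_0<1/2$. Su's result needs $\alpha_0<1/6$.

**Method.** Section 2 proves a strong approximation theorem for bounded functions of independent variables. Its hypothesis is *linear* in local $L^1$ approximation coefficients, so an annealed estimate verifies it for almost every environment. It needs no lower bound on variances. Section 3 codes the tower by independent variables without losing any moment of $R$.

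Constants $C,c>0$ may change from line to line. Couplings are chained, and realised on extensions, by the transfer theorem [Ka, Theorem 6.10].

## 2. Strong approximation without stationarity

Let $(\zeta_k)_{k\in\mathbb Z}$ be independent and countably valued. Let $X_k$, $k\ge0$, be centred measurable functions of this sequence with $|X_k|\le1$. Put
$$X_k^{(d)}=E[X_k\mid\zeta_{k-d},\dots,\zeta_{k+d}],$$
and let $2=e_k(1)\ge e_k(2)\ge\cdots$ satisfy $E|X_k-X_k^{(d)}|\le e_k(d)$. Disjoint windows are independent, so
$$|EX_kX_l|\le e_k(d)+e_l(d)\quad\text{for } d=\lfloor|k-l|/3\rfloor\ge1. \tag{2.1}$$
In this section $S_n=\sum_{k<n}X_k$ and $\sigma_n^2=ES_n^2$.

**Theorem 3.** Let $a_k$ be nondecreasing positive integers with $a_k\to\infty$, $a_k=o(k)$, and $a_{2k}\le C_0a_k$ for an integer $C_0$.

(i) If $\sum_k a_k^{-2}\sum_{d\ge a_k}e_k(d)<\infty$, there is a coupling with $S_n-B(\sigma_n^2)=O(a_n\log n)$ a.s.

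(ii) If $\sum_k a_k^{-2}\sum_{d\ge1}\min(1,d/a_k)^\rho e_k(d)<\infty$ for some $\rho>0$, there is a coupling with $S_n-B(\sigma_n^2)=o(a_n)$ a.s.

We use two theorems of Sakhanenko. Let $\xi_1,\dots,\xi_n$ be independent and centred, with finite variances. Each theorem provides a coupling with independent centred Gaussians $g_j$ of the same variances, and bounds $\Theta=\max_k|\sum_{j\le k}(\xi_j-g_j)|$.

- [Sa1] If $\lambda>0$ and $\lambda E|\xi_j|^3e^{\lambda|\xi_j|}\le E\xi_j^2$ for all $j$, one can arrange $Ee^{c\lambda\Theta}\le1+\lambda(\sum E\xi_j^2)^{1/2}$, with $c$ absolute.
- [Sa2] For each $r>2$, one can arrange $E\Theta^r\le C_r\sum E|\xi_j|^r$.

In the next three lemmas, $\ell_j\ge1$ is nondecreasing and tends to infinity.

**Lemma 2.1.** Independent centred variables $\xi_j$ can be coupled with independent centred Gaussians $g_j$ of the same variances so that $\sum_{j\le n}(\xi_j-g_j)$ is almost surely

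(i) $O(\ell_n\log n)$, if $E|\xi_j|^3e^{|\xi_j|/\ell_j}\le C\ell_jE\xi_j^2<\infty$ for all $j$;

(ii) $o(\ell_n)$, if $\sum_jE|\xi_j/\ell_j|^r<\infty$ for some $r>2$.

*Proof.* Put $b_j=\ell_j\log(j+2)$ in case (i) and $b_j=\ell_j$ in case (ii). Couple independently on each nonempty segment $\{j:2^i\le b_j<2^{i+1}\}$, and let $\Theta_i$ be the maximal error on it.

In case (ii), [Sa2] gives $\sum_iE(2^{-i}\Theta_i)^r<\infty$, so $\Theta_i=o(2^i)$.

In case (i), Jensen's inequality gives $E\xi_j^2\le C\ell_j^2$. Let $j_i$ be the last index of the segment, and apply [Sa1] with $\lambda=c/\ell_{j_i}$. For large $C'$ this gives $P(\Theta_i>C'b_{j_i})\le j_i^{-2}$. The $j_i$ are distinct, so $\Theta_i=O(2^i)$ a.s.

In both cases, sum over the segments. ∎

The next lemma uses Sakhanenko's theorems twice, first conditionally. This idea is due to Berkes, Liu and Wu [BLW].

**Lemma 2.2.** Assume $\ell_{j+1}\le C\ell_j$. Let $\eta_1,\eta_2,\dots$ be independent and countably valued. Let $Y_j$ be a centred function of $(\eta_j,\eta_{j+1})$ with $|Y_j|\le\ell_j$. There are times $0=t_0\le t_1\le\cdots$ with
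$$0\le\operatorname{Var}(Y_1+\dots+Y_n)-t_n\le EY_n^2,$$
and a coupling with $\sum_{j\le n}Y_j-B(t_n)=O(\ell_n\log n)$ a.s. If $\sum_jE|Y_j/\ell_j|^r<\infty$ for some $r>2$, there is a coupling with error $o(\ell_n)$.

*Proof.* Let $Y_0=0$ and let $\eta_0$ be constant. Define
$$Y_j^-=E[Y_j|\eta_j],\quad Y_j^+=E[Y_j|\eta_{j+1}],\quad\Gamma_j=Y_j-Y_j^--Y_j^+,\quad A_j=Y_j^-+Y_{j-1}^+,$$
with $A_0=0$. Then $A_j$ is a centred function of $\eta_j$, and $E[\Gamma_j|\eta_j]=E[\Gamma_j|\eta_{j+1}]=0$. Hence
$$\sum_{j\le n}Y_j=\sum_{j\le n}(A_j+\Gamma_j)+Y_n^+$$
is an orthogonal decomposition. The variance claim follows with $t_n=\sum_{j\le n}(EA_j^2+E\Gamma_j^2)$.

*First coupling.* Let $\mathcal H=\sigma(\eta_{3i}:i\ge0)$ and
$$\xi_i=(\Gamma_{3i}+A_{3i+1})+\Gamma_{3i+1}+(A_{3i+2}+\Gamma_{3i+2}).$$
Given $\mathcal H$, the $\xi_i$ are independent and centred, and the three displayed parts of $\xi_i$ are orthogonal. So $E[\xi_i^2|\mathcal H]=V_i^++V_{i+1}^-$, where
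$$V_i^+=E[(\Gamma_{3i}+A_{3i+1})^2|\eta_{3i}]+E\Gamma_{3i+1}^2,\qquad V_{i+1}^-=E[(A_{3i+2}+\Gamma_{3i+2})^2|\eta_{3i+3}].$$
Both $V_i^+$ and $V_i^-$ are nonnegative functions of $\eta_{3i}$ alone. Set $V_0^-=0$.

Apply Lemma 2.1 conditionally on $\mathcal H$, with scales $\ell_{3i+3}$. Condition (i) holds because $|\xi_i|\le C\ell_{3i+3}$. Under the moment hypothesis, the conditional series in (ii) has finite expectation, so it converges a.s. There is no measurability issue, since each segment involves only finitely many countably valued $\eta_{3i}$.

Thus, within the claimed error, we may replace $\xi_i$ by $\sqrt{V_i^+}Z_i^++\sqrt{V_{i+1}^-}Z_{i+1}^-$. Here the $Z_i^\pm$ are independent standard Gaussians, independent of $\mathcal H$.

*Second coupling.* Regroup the resulting sum into the independent centred variables
$$\xi_i'=A_{3i}+\sqrt{V_i^+}Z_i^++\sqrt{V_i^-}Z_i^-.$$
They satisfy $\sum_{i\le n}E\xi_i'^2=t_{3n+1}$. Given $\eta_{3i}$, the variable $\xi_i'$ is Gaussian with second moment $s_i^2\le C\ell_{3i+3}^2$. Therefore
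$$E|\xi_i'|^3e^{|\xi_i'|/\ell_{3i+3}}\le CEs_i^3\le C\ell_{3i+3}E\xi_i'^2,\qquad\|\xi_i'\|_r\le C\max_{|j-3i|\le2}\|Y_j\|_r .$$
Lemma 2.1 replaces $\sum_{i\le n}\xi_i'$ by $B(t_{3n+1})$ within the claimed error.

*Remainders.* For $3n\le k\le3n+2$, what remains of $\sum_{j\le k}Y_j-B(t_k)$ is a bounded number of terms of the forms
$$Y_j,\qquad Y_j^+,\qquad \sqrt{V_{n+1}^-}Z_{n+1}^-,\qquad B(t_k)-B(t_{3n+1}).$$
Each is bounded by $C\ell_{3n+3}(1+|Z|)$ for some standard Gaussian $Z$. Each has $L^r$ norm at most $C\max_{|j-3n|\le2}\|Y_j\|_r$. By Borel–Cantelli they are negligible in both cases. ∎

The variances $\sigma_n^2$ need not be monotone. The next lemma changes the clock without losing a logarithm.

**Lemma 2.3.** Let $0=t_0\le t_1\le\cdots$ and $u_n=t_n+\sum_{j\le n}\delta_j$, where $\sum|\delta_j|/\ell_j^2<\infty$. Two two-sided Brownian motions can be coupled so that $B(t_n)-B'(u_n)=o(\ell_n)$ a.s.

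*Proof.* Put $\bar\delta_n=\sum_{j\le n}|\delta_j|$ and $u_n^*=\max_{0\le j\le n}u_j$. Let $v_j$ and $v_j^*$ be the increments of $t$ and $u^*$. We have $0\le v_j^*\le v_j+|\delta_j|$ and $u_n^*\ge t_n-\bar\delta_n$. Hence
$$\sum_{j\le n}|v_j^*-v_j|=2\sum_{j\le n}(v_j^*-v_j)^+-(u_n^*-t_n)\le3\bar\delta_n .$$
Summation by parts gives $\sum|v_j^*-v_j|/\ell_j^2<\infty$.

Give $B$ and $B'$ the increments $\sqrt{v_j}Z_j$ and $\sqrt{v_j^*}Z_j$ along $t$ and $u^*$, using the same independent standard Gaussians $Z_j$. Since $(\sqrt v-\sqrt{v^*})^2\le|v-v^*|$, Kolmogorov's strong law gives $B(t_n)-B'(u_n^*)=o(\ell_n)$.

Let $\mathcal E_N$ be the union of the intervals $[u_j,u_{j-1}]$ with $j\le N$ and $u_j<u_{j-1}$. Its length is at most $\bar\delta_N$, and it contains $(u_n,u_n^*)$ for every $n\le N$. Doob's inequality for $\int1_{\mathcal E_N}dB'$ gives
$$E\max_{n\le N}|B'(u_n^*)-B'(u_n)|^2\le16\bar\delta_N .$$
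Let $N_i$ be the last index with $\ell_{N_i}\le2^i$. Then $\sum_i4^{-i}\bar\delta_{N_i}\le C\sum_j|\delta_j|/\ell_j^2<\infty$. So $B'(u_n^*)-B'(u_n)=o(\ell_n)$ a.s. ∎

### Proof of Theorem 3

The hypothesis of (ii) implies that of (i). Steps 1 and 2 apply to both parts.

**Step 1: blocks.** Put $n_0=0$, $\ell_j=8C_0a_{n_{j-1}}$, $n_j=n_{j-1}+\ell_j$ and $I_j=[n_{j-1},n_j)$. For large $j$ we have $n_j\le2n_{j-2}$, and so
$$8a_k\le\ell_{j-1}\le\ell_j\le8C_0a_k\qquad(k\in I_j). \tag{2.2}$$
Finitely many initial blocks affect none of the estimates below.

Let $c_0=0$, $c_j=n_{j-1}+\ell_j/2$ and $\eta_j=(\zeta_k)_{c_{j-1}\le k<c_j}$. Put
$$U_j=\sum_{k\in I_j}X_k,\qquad Y_j=E[U_j|\eta_j,\eta_{j+1}],\qquad\kappa_j=\sum_{k\in I_j}\ \sum_{0\le l<n_{j-2}}|EX_kX_l| .$$
By (2.2), the pair $(\eta_j,\eta_{j+1})$ contains the window of radius $2a_k$ around each $k\in I_j$. Thus
$$E|U_j-Y_j|\le2\sum_{k\in I_j}e_k(2a_k)\le2\sum_{k\in I_j}a_k^{-1}\sum_{d\ge a_k}e_k(d).$$
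Each pair $(k,l)$ in $\kappa_j$ has $\lfloor(k-l)/3\rfloor\ge a_k\ge a_l$. Using (2.1) for these pairs, the hypothesis of (i) gives
$$\sum_j\frac{E|U_j-Y_j|}{\ell_j}<\infty,\qquad\sum_j\frac{\kappa_j}{\ell_j^2}<\infty . \tag{2.3}$$
By Kronecker's lemma, $S_{n_j}-\sum_{i\le j}Y_i=o(\ell_j)$ a.s.

**Step 2: variances.** Define $\delta_j$ by $\sum_{i\le j}\delta_i=\sigma_{n_j}^2-\operatorname{Var}(\sum_{i\le j}Y_i)$. Since $Y_i$ and $Y_j$ are independent for $i\le j-2$,
$$|\delta_j|\le4\ell_j\big(E|U_j-Y_j|+E|U_{j-1}-Y_{j-1}|\big)+2\kappa_j .$$
By (2.3), $\sum|\delta_j|/\ell_j^2<\infty$. Take $t_j$ from Lemma 2.2 and put $u_j=t_j+\sum_{i\le j}\delta_i$. Then $|\sigma_{n_j}^2-u_j|\le EY_j^2$.

Set $r=4$ in part (i) and $r=4\rho+4$ in part (ii). Let
$$M_j=\max_{n_{j-1}\le n\le n_j}\|S_n-S_{n_{j-1}}\|_r,$$
so that $\|Y_j\|_r\le M_j\le\ell_j$. Expanding $\sigma_n^2-\sigma_{n_{j-1}}^2$ gives
$$|\sigma_n^2-u_{j-1}|\le w_j:=2(M_j^2+M_{j-1}^2+\kappa_j)\qquad(n\in I_j). \tag{2.4}$$

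**Step 3: proof of (i).** Step 1 and Lemmas 2.2 and 2.3 give a coupling with $S_{n_j}-B(u_j)=O(\ell_j\log j)$. Within $I_j$ the sum $S_n$ moves by at most $\ell_j$. Since $w_j=O(\ell_j^2)$, Gaussian tail bounds give
$$\sup_{|t-u_{j-1}|\le w_j}|B(t)-B(u_{j-1})|=O(\ell_j\sqrt{\log j})\quad\text{a.s.}$$
With (2.2) and (2.4), this proves (i).

**Step 4: proof of (ii).** We first show that
$$\sum_j(M_j/\ell_j)^r<\infty. \tag{2.5}$$
Fix $j$, write $\ell=\ell_j$, and let $I\subset I_j$ be an interval. Let $d$ range over the powers of two in $[1,\ell]$, the largest being $d_*$. Decompose
$$X_k=X_k^{(1)}+\sum_{d<d_*}\big(X_k^{(2d)}-X_k^{(d)}\big)+\big(X_k-X_k^{(d_*)}\big).$$
Assign the scale $1$ to the first piece, $d$ to each middle piece, and $d_*$ to the last. A piece $Z_k$ of scale $d$ is centred and satisfies $|Z_k|\le2$ and $E|Z_k|\le2e_k(d)$.

Cut $I$ into at most $2\ell/d$ consecutive intervals of length $4d$, the last possibly shorter. Let $Q_i$ be the sums of $Z_k$ over these intervals. The $Q_i$ with indices of the same parity are independent; for the last piece there is only one interval. The Marcinkiewicz–Zygmund inequality and the bound $|Q_i|\le8d$ give
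$$E\Big|\sum_{k\in I}Z_k\Big|^r\le C(\ell/d)^{r/2-1}\sum_iE|Q_i|^r\le C(\ell d)^{r/2}\,\frac1\ell\sum_{k\in I_j}e_k(d).$$
Sum over scales by Minkowski's inequality. Then apply Hölder's inequality with the geometric weights $(d/\ell)^{1/4}$. This gives
$$\Big(\frac{M_j}\ell\Big)^r\le\frac C\ell\sum_{k\in I_j}\ \sum_{d\le\ell\text{ dyadic}}\Big(\frac d\ell\Big)^{r/4}e_k(d)\le\frac C{\ell^2}\sum_{k\in I_j}\sum_{d=1}^{\ell}\Big(\frac d\ell\Big)^{\rho}e_k(d).$$
The last step uses $r/4=\rho+1$ and the monotonicity of $e_k$. Here $d/\ell\le\min(1,d/a_k)$ and $\ell\ge a_k$, so the hypothesis of (ii) gives (2.5).

Step 1 and Lemmas 2.2 and 2.3 now give a coupling with $S_{n_j}-B(u_j)=o(\ell_j)$. By (2.3) and (2.5), $\sum_j(w_j/\ell_j^2)^{r/2}<\infty$. Hence the Brownian oscillation in Step 3 is $o(\ell_j)$ a.s.

Finally, fix an integer $h$. By (2.5), $S_n-S_{n_{j-1}}=o(\ell_j)$ a.s. at the points $n=n_{j-1}+\lfloor i\ell_j/h\rfloor$, $0\le i\le h$. Between these points $S_n$ moves by at most $\ell_j/h+1$. Letting $h\to\infty$ gives $\max_{n\in I_j}|S_n-S_{n_{j-1}}|=o(\ell_j)$. This proves (ii). ∎

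## 3. Coding the tower by independent variables

Throughout this section we fix one of two hypotheses.

- **(P)** $E\Phi(R)<\infty$, where $\Phi$ is a moment function, or $\Phi(x)=x^2$ and $p_1=2$.
- **(E)** $Ee^{aR^b}<\infty$.

Call a positive integer random variable $Z$ *good* if $E\Phi(Z)<\infty$ in case (P), or if $Ee^{cZ^b}<\infty$ for some $c>0$ in case (E). In case (P) put $w(n)=\Phi(n)/n$. Then $\sum_{1\le n<x}w(n)\asymp\Phi(x)$ for $x\ge2$, so $Z$ is good if and only if $\sum_nw(n)P(Z>n)<\infty$.

When $\omega$ is fixed, a subscript $t\in\mathbb Z$ stands for $\theta^t\omega$. We identify points with itineraries. Every cylinder has positive measure, so $\phi_t$ extends by uniform continuity to all formal itineraries, with the same bounds. We write $\mathbb E$ for integration over $\omega$.

### 3.1 Regeneration

This step adapts a construction from [KKM, Ko] to time-dependent maps.

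Let $\mathcal C_t(A)$ be the set of probability densities $f$ on the base of $\Delta_t$ with $|\log f(x)-\log f(y)|\le A\beta^{s(x,y)}$. Such densities satisfy $e^{-A}\le f\le e^A$. Fix
$$A=\frac{2C_F}{1-\beta},\qquad A'=\beta A+C_F<A,\qquad\varepsilon_1=e^{-A'}(1-A'/A).$$
We use two facts.

1. If $f\in\mathcal C_t(A)$ is conditioned on an atom with return time $r$ and pushed forward by $G_t$, the result lies in $\mathcal C_{t+r}(A')$. This follows from (T2).
2. If $f\in\mathcal C_t(A')$, then $(f-\varepsilon_1)/(1-\varepsilon_1)\in\mathcal C_t(A)$. Indeed, the derivative of $\log(y-\varepsilon_1)$ with respect to $\log y$ is at most $A/A'$ for $y\ge e^{-A'}$.

Start at time $T_0$ with a base point $x_0$ whose density lies in $\mathcal C_{T_0}(A)$. Step $j$ is as follows. Record the atom containing $x_{j-1}$, and let $r_j$ be its return time. Put $T_j=T_{j-1}+r_j$ and $x_j=G_{T_{j-1}}x_{j-1}$. Let $f_j$ be the density of $x_j$ given the record so far. Toss a coin with heads probability $\varepsilon_1/f_j(x_j)$, and record the result.

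Given the record, $x_j$ has law $m$ after heads, and density $(f_j-\varepsilon_1)/(1-\varepsilon_1)$ after tails. By induction its density always lies in $\mathcal C_{T_j}(A)$. Consequently:

**(R1)** Given the record, each atom $\alpha$ comes next with probability between $e^{-A}m(\alpha)$ and $e^Am(\alpha)$. The following coin then shows heads with probability $\varepsilon_1$.

Let $L=t_1$ from (T3). Call step $j$ a *regeneration* if its coin shows heads and $L$ divides $T_j$. Every residue modulo $L$ is a sum of between $1$ and $L$ of the numbers $t_i$, with repetitions allowed. So a regeneration occurs within the next $L$ steps with conditional probability at least $\varepsilon_1(e^{-A}\varepsilon_0)^L$. Hence there is a nonrandom $\lambda\in(0,1)$ such that:

**(R2)** Given the record, the next $j$ steps contain no regeneration with probability at most $C\lambda^j$.

The record up to the first regeneration is a *word*. Let $\nu$ be its number of steps and $h=T_\nu-T_0$ its duration. For $t\in L\mathbb Z$, let $Q_t$ be the law of the word when $T_0=t$ and $x_0\sim m$. Then $h\in L\mathbb N$ and $Q_t(h=L)\ge\varepsilon_0\varepsilon_1$.

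Given the word, $x_\nu$ has law $m$. So the itinerary of an $m$-distributed point is obtained by concatenating words, each drawn from the law $Q_t$ at its starting time $t$.

### 3.2 An adapted tail bound

In case (I) the Jacobians may depend on all of $\omega$, so the law of $h$ need not be adapted. We dominate it by a law that is.

**Lemma 3.1.** There are numbers $\pi_\omega(n)$, nonincreasing in $n\ge1$, with the following properties.

- $Q_0(h>nL)\le\pi_\omega(n)\le1-\varepsilon_0\varepsilon_1$.
- In case (I), $\pi_\omega(n)$ depends only on $\omega_0,\dots,\omega_{nL-1}$. In case (U) it is nonrandom.
- $\mathbb E\pi_\omega(n)=P(H>n)$ for a good random variable $H$.

*Proof.* We construct bounds $Q_0(h>n)\le\bar\pi(n)$ that depend only on $\omega_0,\dots,\omega_{n-1}$ in case (I), and are nonrandom in case (U). They will satisfy $\sum w(n)\mathbb E\bar\pi(n)<\infty$ under (P), and $\mathbb E\bar\pi(n)\le Ce^{-cn^b}$ under (E). The lemma then follows with
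$$\pi_\omega(n)=\min\{1-\varepsilon_0\varepsilon_1,\ \bar\pi(L),\ \bar\pi(2L),\dots,\bar\pi(nL)\}.$$

*Under (P).* Put $y_j=\lfloor n/(2j^2)\rfloor$, so that $\sum y_j\le n$. If $h>n$, there is a first $j\le\nu$ with $r_j>y_j$. In case (U), (R1) and (R2) therefore allow $\bar\pi(n)=C\sum_j\lambda^jP(R>y_j)$.

In case (I), suppose this first $j$ is at least $2$. Let $r=r_i$ be the largest of $r_1,\dots,r_{j-1}$, and put $s=T_{i-1}$ and $s'=T_{j-1}$. Then
$$s\ge0,\qquad s+r\le s'\le\min(jr,\ n-y_j). \tag{3.1}$$
Fix $j,i,r,s,s'$. Apply (R1) to steps $i$ and $j$. Apply (R2) to the steps before $i$, and to those strictly between $i$ and $j$. This bounds the probability of the configuration by $C\lambda^jm(R_s=r)m(R_{s'}>y_j)$. So we may take
$$\bar\pi(n)=m(R_0>y_1)+C\sum_{j\ge2}j\lambda^j\sum_{(r,s,s')\text{ as in }(3.1)}m(R_s=r)\,m(R_{s'}>y_j).$$
The two factors depend on the coordinates of $\omega$ in $[s,s+r)$ and $[s',s'+y_j)$ respectively. These are disjoint subsets of $[0,n)$, so the factors are independent. For each $r$ there are at most $(jr)^2$ pairs $(s,s')$. Hence
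$$\mathbb E\bar\pi(n)\le C\,ER^2\sum_jj^3\lambda^jP(R>y_j).$$
In both cases we conclude from
$$\sum_nw(n)P(R>y_j)=\sum_nw(n)P(2j^2R>n)\le E\Phi(2j^2R)\le(2j^2)^{p_1}E\Phi(R).$$

*Under (E).* Consider the Markov chain that starts at $0$ and jumps from $s$ to $s+r$ with probability $m(R_s=r)$. Let $\Pi_j(n)$ be the probability that it exceeds $n$ after $j$ jumps. By (R1) and (R2),
$$Q_0(h>n)\le C\lambda^j+e^{Aj}\Pi_j(n).$$
In case (I), $1-\Pi_j(n)$ is a sum over paths in $[0,n]$, so it depends only on $\omega_0,\dots,\omega_{n-1}$. After averaging over $\omega$, the jumps are independent copies of $R$. Subadditivity of $x^b$ gives
$$\mathbb E\Pi_j(n)\le e^{-an^b}(Ee^{aR^b})^j.$$
In case (U), $\Pi_j(n)$ itself satisfies this bound, and we replace it by the bound. Now take $j=\lfloor\delta n^b\rfloor$ with $\delta$ small. ∎

### 3.3 Cut times

Given $\omega$, let $(W_k,H_k)_{k\in\mathbb Z}$ be independent pairs with
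$$W_k\sim Q_{kL},\qquad P_\omega(H_k>n)=\pi_{\theta^{kL}\omega}(n),\qquad h(W_k)\le LH_k .$$
Such pairs exist by Lemma 3.1 and the quantile coupling. Write $P_\omega$ for their law, and put $\bar P=\int P_\omega\,d\mathbb P$.

Call $k$ a *cut*, and $kL$ a *cut time*, if $i+H_i\le k$ for all $i<k$. Similar times are used for perfect simulation in [CFF].

**Lemma 3.2.** Under $\bar P$, the cuts form a stationary renewal process whose gap $\tau$ is good.

*Proof.* First,
$$\bar P(0\text{ is a cut})=\mathbb E\prod_{i\ge1}\big(1-\pi_{\theta^{-iL}\omega}(i)\big)>0,$$
because each factor is at least $\varepsilon_0\varepsilon_1$ and $\sum_i\mathbb E\pi_\omega(i)<\infty$.

We may realise $H_k$ as $\min\{n\ge1:\upsilon_k\ge\pi_{\theta^{kL}\omega}(n)\}$, where the $\upsilon_k$ are i.i.d. uniform and independent of $\omega$. Put $\chi_k=(\upsilon_k,\omega_{kL},\dots,\omega_{kL+L-1})$ in case (I), and $\chi_k=\upsilon_k$ in case (U). The $\chi_k$ are i.i.d., and $\{H_k\le n\}$ is determined by $\chi_k,\dots,\chi_{k+n-1}$. By ergodicity, the cuts are a.s. unbounded in both directions.

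The cuts up to $k$ are determined by $(\chi_i)_{i<k}$. If $k$ is a cut, then $k+n$ is a cut exactly when $i+H_i\le k+n$ for $k\le i<k+n$. This condition involves only $(\chi_i)_{i\ge k}$. So the cuts form a stationary renewal process, with renewal sequence
$$u_0=1,\qquad u_n=\bar P(H_{-i}\le i\text{ for }1\le i\le n).$$
Put $\gamma_n=u_{n-1}-u_n$. Then
$$0\le\gamma_n\le P(H>n),\qquad\bar\gamma:=\sum_{n\ge1}\gamma_n=1-\bar P(0\text{ is a cut})<1.$$
The renewal equation $\sum u_nz^n=(1-Ez^\tau)^{-1}$ can be rewritten as $\sum_{n\ge0}P(\tau>n)z^n=(1-\sum\gamma_nz^n)^{-1}$. Thus
$$P(\tau>n)=\sum_{j\ge1}\gamma^{*j}(n)\qquad(n\ge1).$$

Under (P) we have $w(n_1+\dots+n_j)\le j^{p_1}\sum_iw(n_i)$. Therefore
$$\sum_{n\ge1}w(n)P(\tau>n)\le\sum_jj^{p_1+1}\bar\gamma^{\,j-1}\sum_nw(n)\gamma_n<\infty .$$
Under (E), dominated convergence gives $c>0$ with $\sum e^{cn^b}\gamma_n<1$. The weight $e^{cn^b}$ is submultiplicative, so $\sum e^{cn^b}P(\tau>n)<\infty$. ∎

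### 3.4 The equivariant measures

Starting from $k$, follow the chain $i\mapsto i+h(W_i)/L$ and concatenate the words along it. By §3.1 this gives an $m$-distributed base point at time $kL$. Let $z_t^k\in\Delta_t$ be its image at time $t\ge kL$.

Since $h(W_i)\le LH_i$, the chain visits every cut $\ge k$. So $z_t^k$ takes the same value $z_t$ for all $k$ such that $[kL,t]$ contains a cut time. Clearly $z_{t+1}=F_tz_t$.

Let $\mu_{\omega,t}$ be the law of $z_t$ under $P_\omega$. It is the total variation limit of the laws of $z_t^k$ as $k\to-\infty$, so it is absolutely continuous. By construction, $\mu_{\omega,t+L}=\mu_{\theta^L\omega,t}$.

For a.e. $\omega$, every $t$, and every absolutely continuous probability $\mu'$ on $\Delta_t$, we claim that
$$\|(F_t^n)_*\mu'-\mu_{\omega,t+n}\|_{TV}\to0. \tag{3.2}$$
If $\mu'=m$ on the base and $L$ divides $t$, this holds because a later cut exists a.s. For a base density in $\mathcal C_t(A)$ it follows by conditioning on the first word. The normalised reference measure on a cylinder is mapped to such a density at a later time. By (T1), convex combinations of these cylinder measures are dense in total variation. This proves (3.2).

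Put $\mu_\omega=\mu_{\omega,0}$ and $f(\omega)=\|\mu_{\omega,1}-\mu_{\theta\omega}\|_{TV}$. Taking $t=1$ and $\mu'=\mu_{\theta\omega}$ in (3.2) gives $f(\theta^{nL}\omega)\to0$ a.s. Since $\theta$ preserves $\mathbb P$, we get $f=0$ a.s. Thus $(\mu_\omega)$ is equivariant. The same argument, applied to the distance between two equivariant families, proves uniqueness.

### 3.5 Approximation by local functions

Rescale so that $|\phi|\le1$. Under $P_\omega$, the process $X_t=\phi_t(z_t)$, $t\ge0$, has the law of $(\phi_{\theta^t\omega}\circ F_\omega^t)$ under $\mu_\omega$. Put $\zeta_{kL}=(W_k,H_k)$, and let $\zeta_t$ be constant when $L$ does not divide $t$. This places us in the setting of Section 2.

Let $O_t(d)$ be the event that $[t-d,t]$ contains no cut time. Let $N_t(d)$ be the number of cut times in $(t,t+d]$. Put $e_t(1)=2$, and for $d\ge2$ put
$$e_t(d)=\min\Big\{2,\ 4P_\omega(O_t(d))+2E_\omega\min\big(2,K_t\beta^{N_t(d)}\big)\Big\}.$$
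This is nonincreasing in $d$. Let $\bar e(d)=\sup_t\mathbb Ee_t(d)$.

**Lemma 3.3.** We have $E_\omega|X_t-X_t^{(d)}|\le e_t(d)$. Moreover,
$$\sum_d\frac{\Phi(d)}{d^2}\,\bar e(d)<\infty\ \text{ under (P)},\qquad\bar e(d)\le Ce^{-cd^b}\ \text{ under (E)}.$$

*Proof.* If $[t-d,t]$ contains no multiple of $L$, then $e_t(d)=2$ and the first claim is trivial. Otherwise let $kL$ be the first such multiple. Let $z'$ be the point $z_t^k$ computed after replacing each $W_i$ with $iL>t+d$ by a fixed word in the support of $Q_{iL}$.

Then $z'$ is a function of $\zeta_{t-d},\dots,\zeta_{t+d}$. Off $O_t(d)$ we have $z_t=z_t^k$ and $s(z_t,z')\ge N_t(d)$, because every cut time is a return to the base. The first claim now follows from
$$E_\omega|X_t-X_t^{(d)}|\le2E_\omega|X_t-\phi_t(z')|.$$

For any integer $J\ge1$,
$$\min(2,K\beta^N)\le2\cdot1_{\{N<J\}}+2\cdot1_{\{K>\beta^{-J/2}\}}+\beta^{J/2}.$$
If $N_t(d)<J$, then either $(t,t+d/2]$ contains no cut time, or the $J$ gaps following the first cut time after $t$ have sum greater than $d/(2L)$. A stationary renewal process misses $n$ given consecutive integers with probability $E(\tau-n)^+/E\tau$. Using also $K\in L^q$, we obtain for large $d$
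$$\bar e(d)\le C\Big(E(\tau-cd)^++P(\tau_1+\dots+\tau_J>cd)+e^{-cJ}\Big),$$
where the $\tau_i$ are independent copies of $\tau$.

Under (P), the ratio $\Phi(d)/d^2$ is nondecreasing, so $\sum_d\Phi(d)d^{-2}E(\tau-cd)^+\le CE\Phi(\tau)$. Take $J=\lceil C'\log d\rceil$ with $C'$ large. Then the other two terms are at most
$$JP(\tau>cd/J)+e^{-cJ}\le CJ^{1+p_1}/\Phi(d),$$
which is summable against $\Phi(d)/d^2$.

Under (E), take $J=\lceil\delta d^b\rceil$ with $\delta$ small, and use
$$P(\tau_1+\dots+\tau_J>cd)\le e^{-c'(cd)^b}(Ee^{c'\tau^b})^J.\qquad∎$$

## 4. Proof of Theorem 1

Existence and uniqueness of $(\mu_\omega)$ were proved in §3.4.

**(b)** Put $a_k=\lceil\Phi^{-1}(k+1)\rceil$. This sequence satisfies the growth conditions of Theorem 3, and at most $\Phi(x)$ indices $k$ have $a_k\le x$. Grouping the $k$ according to $2^{i-1}d<a_k\le2^id$, $i\in\mathbb Z$, gives
$$\sum_ka_k^{-2}\min(1,d/a_k)^{p_1}\le C\frac{\Phi(d)}{d^2}\Big(\sum_{i\le0}2^{i(p_0-2)}+\sum_{i>0}4^{-i}\Big)\le C\frac{\Phi(d)}{d^2}.$$
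By Lemma 3.3, the series in Theorem 3(ii), with $\rho=p_1$, has finite $\mathbb P$-expectation. It therefore converges for a.e. $\omega$, and Theorem 3(ii) applies.

**(c)** Put $a_k=\lceil C'(\log(k+2))^{1/b}\rceil$. For large $C'$, Lemma 3.3 gives $\sum_{d\ge a_k}\bar e(d)=O(k^{-2})$. So Theorem 3(i) applies for a.e. $\omega$.

**(a)** Take $\Phi(x)=x^2$, so that $\sum_d\bar e(d)<\infty$. Put $c_d(\omega)=E_\omega X_0X_d$. By (2.1), $\sum_d\mathbb E|c_d|<\infty$. Equivariance gives
$$\sigma_n^2(\omega)=\sum_{k<n}\Big(c_0+2\sum_{0<d<n-k}c_d\Big)(\theta^k\omega).$$
Apply Birkhoff's theorem to each $c_d$ and to the tails $\sum_{d>d_0}|c_d|$. It follows that $\sigma_n^2/n\to\sigma^2:=\mathbb Ec_0+2\sum_{d\ge1}\mathbb Ec_d$, almost surely and in $L^1$.

Fix $d_0$ and let $S_n'=\sum_{k<n}X_k^{(d_0)}$. Its summands are bounded and $2d_0$-dependent. The classical central limit theorem for such sequences gives, for every real $x$,
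$$E_\omega e^{ixS_n'/\sqrt n}-e^{-x^2\operatorname{Var}_\omega(S_n')/(2n)}\to0 .$$
As in (2.1), the covariance of $X_k-X_k^{(d_0)}$ and $X_l-X_l^{(d_0)}$ is at most $2e_k(d)+2e_l(d)$ in absolute value, where $d=\max(d_0,\lfloor|k-l|/3\rfloor)$. Hence
$$\frac1n\operatorname{Var}_\omega(S_n-S_n')\le\frac Cn\sum_{k<n}\sum_{d\ge1}e_k(\max(d,d_0)).$$
By Birkhoff's theorem for $\theta^L$, the right side converges a.s. Its limit is nonincreasing in $d_0$ and has mean at most $C\sum_d\bar e(\max(d,d_0))$. So the limit tends to $0$ a.s. as $d_0\to\infty$. The central limit theorem for $S_n$ follows.

**(d)** Take $\Phi(x)=x^p$. Let $\mathcal L$ be the transfer operator of $(F,\mu)$, and put $d=\lfloor n/3\rfloor$ for $n\ge3$. If $|\psi|\le1$, then off $O_n(d)$ the variable $\psi_n(z_n)$ agrees with a function of $(\zeta_i)_{i\ge n-d}$ bounded by $1$. That function is independent of $X_0^{(d)}$. Therefore $|E_\omega X_0\psi_n(z_n)|\le e_0(d)+e_n(d)$, and so $\|\mathcal L^n\phi\|_1\le2\bar e(d)$. Lemma 3.3 gives $\sum n^{p-2}\|\mathcal L^n\phi\|_1<\infty$.

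For numbers $x_n\in[0,1]$ we have $(\sum_{n\ge1}x_n)^{p-1}\le(p-1)\sum n^{p-2}x_n$. Hence $g=\sum_{n\ge1}\mathcal L^n\phi$ lies in $L^{p-1}(\mu)$.

The function $\varphi=\phi-g\circ F+g$ satisfies $\mathcal L\varphi=0$, so the $\varphi\circ F^k$ are reverse martingale differences. If $\sigma^2=0$, then $\|\sum_{k<n}\varphi\circ F^k\|_1=o(\sqrt n)$. Burkholder's weak type inequality for the square function [Bu] gives
$$\mu\Big(\sum_{k<n}\varphi^2\circ F^k>\epsilon^2n\Big)\le\frac C{\epsilon\sqrt n}\Big\|\sum_{k<n}\varphi\circ F^k\Big\|_1\to0 .$$
By invariance and bounded convergence, $\int\min(\varphi^2,1)\,d\mu=0$. So $\varphi=0$. ∎

## 5. Proof of Theorem 2

Given a law $p_l=P(R=l)$, let $\Lambda=(\mathbb N\times\{\pm1\})^{\mathbb N}$ carry the product measure with weights $p_l/2$. Let $G$ be the shift. The first symbol of $x$ determines its atom, its return time $R(x)$ and its sign. Take $\Omega=[0,1]^{\mathbb Z}$ with product Lebesgue measure.

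This tower does not depend on $\omega$, and it satisfies (T1)–(T3) and (I). Under $\mu_\omega$, the excursions from the base form a stationary renewal process with independent fair signs.

For a measurable family of sets $\mathcal A(\omega)\subset\mathbb N$, put
$$\phi_\omega(x,l)=\operatorname{sign}(x)\,1\{R(x)\in\mathcal A(\theta^{-l}\omega)\}.$$
This observable is centred and admissible with $K=2$. Call $(t,l)$ *active* if $l\in\mathcal A(\theta^t\omega)$. An excursion with starting time $t$ and length $l$ contributes its sign at each step if $(t,l)$ is active, and contributes nothing otherwise. Therefore
$$\sigma_n^2=\frac1{ER}\sum_{(t,l)\text{ active}}p_l\,\big|[t,t+l)\cap[0,n)\big|^2,\qquad0\le\sigma_{n+1}^2-\sigma_n^2\le2\sum_{\substack{(t,l)\text{ active}\\t\le n<t+l}}lp_l . \tag{5.1}$$
By a union bound and Borel–Cantelli, any Brownian motion a.s. satisfies, for all large $N$,
$$|B(\sigma_{n'}^2)-B(\sigma_n^2)|\le3\sqrt{(\sigma_{n'}^2-\sigma_n^2)\log N}\qquad(0\le n<n'\le N). \tag{5.2}$$

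### Part (a)

This is the usual argument with one long excursion; compare [CDKM1]. Take $\mathcal A=\mathbb N$. Then $\sigma^2=ER^2/ER>0$ and $\sigma_{n+1}^2-\sigma_n^2\le2ER^2$.

For every $M$ we have $E\Phi(R/M)=\infty$. By Borel–Cantelli, the $i$-th excursion is longer than $M\Phi^{-1}(i)$ for infinitely many $i$. Such an excursion starts at a time $n\sim iER$. Put $n'=n+\lfloor M\Phi^{-1}(i)\rfloor$.

Then $|S_{n'}-S_n|=n'-n$, while the Brownian increment is $o(n'-n)$ by (5.2). For large $i$ we also have $\Phi^{-1}(n')\le C\Phi^{-1}(i)$, with $C$ independent of $M$. So the limsup is at least $M/(2C)$, and $M$ is arbitrary.

### Part (b)

We create long time windows in which only one rare excursion length is active. Inside them we use an argument of Erdős–Rényi type.

*The observable.* Let $p_l=ce^{-l^b}$. For $j\ge1$ put $N_j=2^{4^j}$ and $L_j=\lceil(\frac12\log N_j)^{1/b}\rceil$. Then $p_{L_j}\asymp N_j^{-1/2}$. Choose disjoint sets $\mathcal E_j\subset[0,1]$ of measure $N_j^{-2}$, and call $t$ a *$j$-marker* if $\omega_t\in\mathcal E_j$.

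Let $\mathcal A(\omega)=\{L_j\}$, where $j$ is the largest index with a $j$-marker in $(-N_j,0]$. If there is no such index, let $\mathcal A(\omega)=\{1\}$. Since $\sum N_j^{-1}<1$, this is well defined a.s., and $\mathcal A=\{1\}$ with positive probability. By (5.1), $\sigma^2>0$.

*The windows.* By Borel–Cantelli, for a.e. $\omega$ and all large $j$:

- there is a $j$-marker $s_j\in[0,N_j^3]$;
- for every $i>j$, there is no $i$-marker in $[-2N_i,N_i]$.

Fix such $\omega$ and $j$. Write $N=N_j$, $L=L_j$, $u=\log N$ and $\mathcal W=[s_j+L,s_j+N)$. For $i>j$ we have $L_i\le N_i$ and $2N^3\le N_i$. It follows that a pair $(t,l)$ whose interval $[t,t+l)$ meets $\mathcal W$ is active exactly when $l=L$. By (5.1),
$$\sigma_{n+1}^2-\sigma_n^2\le2L^2p_L\qquad(n\in\mathcal W). \tag{5.3}$$

*A burst of positive excursions.* Fix a small $\delta>0$, and put $M=\lceil\delta^3u/p_L\rceil$ and $k=\lceil\delta u\rceil$. Starting from the first return at or after $s_j+L$, take $\lceil N^{1/4}\rceil$ consecutive groups of $M$ excursions. Their total duration, including the initial wait, has mean $O(N^{3/4}\log N)$. So they all lie in $\mathcal W$, except with probability $O(N^{-1/4}\log N)$.

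Call a group a *burst* if exactly $k$ of its excursions have length $L$, all $k$ have positive sign, and the group lasts at most $4M\,ER$. Given the first two conditions, the mean duration is at most $2M\,ER$ for large $j$. So the third condition then has probability at least $1/2$. A group is therefore a burst with probability at least
$$\frac12\binom Mk\Big(\frac{p_L}2\Big)^k(1-p_L)^M\ge\frac12\Big(\frac{Mp_L}{2k}\Big)^ke^{-2Mp_L}\ge\frac12e^{-u\,(2\delta\log(4/\delta^2)+4\delta^3)}\ge N^{-1/8},$$
for small $\delta$ and large $j$. The groups are independent, so no burst occurs with probability at most $\exp(-N^{1/8})$. By Borel–Cantelli, a.s. for all large $j$ there is a burst occupying an interval $[n,n')\subset\mathcal W$.

*Comparison with Brownian motion.* On this interval, $S_{n'}-S_n=kL\ge\delta uL$. By (5.3), $\sigma_{n'}^2-\sigma_n^2\le16\,ER\,\delta^3uL^2$. Since $n'\le N^4$, (5.2) gives
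$$|B(\sigma_{n'}^2)-B(\sigma_n^2)|\le24\sqrt{ER}\,\delta^{3/2}uL\le\tfrac12\delta uL$$
for small $\delta$. So the approximation error at $n$ or at $n'$ is at least
$$\tfrac14\delta uL\ge c(\log n')^{1+1/b}.$$
Since $n\ge L_j\to\infty$, part (b) follows. ∎
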